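\documentclass[12pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[left=2cm, right=2cm, top=2.54cm]{geometry}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{assum}{Assumption}

\begin{document}

\title{A Short Proof of the Near Minimax Optimality of the kNN Estimator of KL Divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhao and Lai showed that the $k$ nearest neighbor estimator of the Kullback-Leibler divergence is nearly minimax rate optimal over two classes of continuous distributions. In this paper, we give a short and self-contained proof of the whole result: both bias bounds, the variance bound and both minimax lower bounds. The lower bounds come from one explicit construction, and need neither Poisson sampling nor the theory of best polynomial approximation. Three of the five bounds also become sharper.
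\end{abstract}

\section{Introduction}

Kullback-Leibler (KL) divergence is a basic measure of the discrepancy between two distributions in information theory and statistics. When the distributions are known only through samples, one would like to know how accurately it can be estimated, and whether a practical estimator attains this accuracy.

For discrete distributions, minimax rates were found in \cite{wu,jvhw} for entropy and in \cite{bu} for KL divergence. The lower bounds use two priors with matching moments, an idea that goes back to \cite{lns}. The priors usually come from duality with best polynomial approximation. One then passes to Poisson sampling, deals with probability vectors that are only approximately normalized, bounds the total variation distance between two mixtures, and shows that the functional concentrates under each prior. Recent works avoid some of these steps. Wang \cite{qwang} obtains explicit priors for R\'enyi entropy by Lagrange interpolation. Issartel \cite{issartel}, working under local differential privacy, perturbs the probabilities in pairs, so that normalization is automatic.

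For continuous distributions, a popular approach uses $k$ nearest neighbor (kNN) distances. The kNN entropy estimator of \cite{kl} was analyzed in \cite{biau,singh,jgh,zlentropy}, and minimax lower bounds for differential entropy appear in \cite{hjww,zlentropy}. The kNN divergence estimator is due to Wang, Kulkarni and Verd\'u \cite{wkv}. Under other assumptions, \cite{ryu} treats general functionals with fixed $k$, and \cite{bs} proves the efficiency of weighted estimators with growing $k$. Zhao and Lai \cite{zl} showed that the estimator of \cite{wkv}, with $k$ fixed, is nearly minimax optimal, both for densities that are bounded below on a bounded support and for smooth densities with tails. Their result consists of five theorems. Its proof uses seventeen lemmas and imports several results from \cite{wu,zlentropy} and from approximation theory. We know of no other proof of the full result.

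In this paper, we prove all five theorems with four short lemmas. Apart from textbook facts, the only result we quote is the Efron-Stein inequality. Our first contribution concerns the upper bounds. For the bias, we condition on the probability mass of the kNN ball, whose Beta distribution is a standard tool \cite{biau,jgh,bs,zl}. Letting every threshold depend on this mass removes all Chernoff bounds and truncation radii. For the variance, we use the Efron-Stein inequality with Stone's lemma \cite{stone}, as \cite{biau,singh,jgh} do for entropy. The cross entropy term, which is the hard part in \cite{zl}, reduces to the third moment of the mass of a catchment area. Such masses are studied in \cite{dglw,ldh,vty}; here a count gives the bound we need.

Our second contribution concerns the lower bounds. We use pairs of bumps with masses $w(1+y_i)$ and $w(1-y_i)$. This pairing was used by Paninski \cite{pan08} for testing, and is combined with moment matching in \cite{issartel}, the closest work to this part of ours. We observe that if we condition on no pair receiving more than $L$ samples, then the mean of any estimator is a polynomial of degree at most $L$ in each $y_i$. This builds on the known facts that the bias of an estimator is a polynomial approximation error \cite{pan03}, and that $L$ tosses of a random coin reveal only $L$ moments \cite{tkv}. Averaging the polynomial over two priors gives the lower bound directly, without the total variation and concentration steps of \cite{wu,zl,issartel}. The priors are given by one formula involving the Fej\'er kernel, which serves both samples and both classes.

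Section \ref{sec:problem} fixes the notation. Sections \ref{sec:bias}, \ref{sec:variance} and \ref{sec:minimax} state the bounds on the bias, the variance and the minimax risk, with the theorems numbered as in \cite{zl}. Section \ref{sec:conclusion} concludes, and the appendices contain the complete proofs.

\section{Problem Statement}\label{sec:problem}

Let $f$ and $g$ be probability density functions (pdfs) on $\mathbb{R}^d$. From independent samples $X_1,\ldots,X_N\sim f$ and $Y_1,\ldots,Y_M\sim g$, we wish to estimate $D(f\|g)=\int f\ln(f/g)$. Fix any norm and an integer $k\geq1$, and let $n_0=\min\{M,N\}\geq k+2$. The estimator of \cite{wkv} is
\begin{equation}\label{eq:est}
\hat D(f\|g)=\frac1N\sum_{i=1}^N\ln(M\nu_i^d)-\frac1N\sum_{i=1}^N\ln\big((N-1)\epsilon_i^d\big),
\end{equation}
in which $\nu_i$ and $\epsilon_i$ are the $k$-th nearest neighbor distances of $X_i$ among the $Y_j$ and among the other $X_j$, respectively.

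We write $B(x,r)$ for a closed ball, $V$ for volume, and $c_d=V(B(0,1))$. For a pdf $p$, let $P_p(S)=\int_Sp$ and $\tilde p(x,r)=P_p(B(x,r))/(c_dr^d)$. The constants implied by $\lesssim$, $\gtrsim$, $\asymp$ and $\mathcal O$ depend only on $d$, $k$, the norm and the constants in the assumptions. Hence all bounds are uniform over the classes considered.

The two sums in \eqref{eq:est} are treated together as follows. Let $(p,n)$ be either $(g,M)$ or $(f,N-1)$. Take independent $X\sim f$ and $Z_1,\ldots,Z_n\sim p$, and let $\rho_j(x)$ be the $j$-th nearest neighbor distance of $x$ among $Z_1,\ldots,Z_n$. Spheres have volume zero, so ties have probability zero.

\section{Bias Analysis}\label{sec:bias}

Put $\rho=\rho_k(X)$, and define
\begin{equation}\label{eq:TW}
T=P_p(B(X,\rho)),\qquad W_p=\ln\frac{p(X)}{\tilde p(X,\rho)}=\ln\frac{c_d\rho^dp(X)}{T}.
\end{equation}
Given $X$, the variable $T$ is the $k$-th smallest of $n$ independent uniform variables on $[0,1]$. Thus \emph{$T$ is independent of $X$}, $\E[T]=k/(n+1)$, and $\E[\ln T]=\psi(k)-\psi(n+1)$, in which $\psi$ is the digamma function. Since $|\psi(n+1)-\ln n|\leq1/n$,
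\begin{equation}\label{eq:bias}
\E[\hat D(f\|g)]-D(f\|g)=\E[W_g]-\E[W_f]+\mathcal O(1/n_0).
\end{equation}
It therefore suffices to bound $\E|W_p|$ for each of the two classes of \cite{zl}.

\subsection{The Case with Bounded Support}

\begin{assum}\label{ass:bounded}
Let $S_p$ denote the support of $p$. For $p\in\{f,g\}$:

(a) $S_f\subset S_g$;

(b) $0<L_p\leq p\leq U_p$ on $S_p$;

(c) the $(d-1)$-dimensional Hausdorff measure of $\partial S_p$ is at most $H_p$;

(d) $S_p$ has diameter less than $R$;

(e) $V(B(x,r)\cap S_p)\geq ac_dr^d$ for all $x\in S_p$ and $r\leq R$, with $0<a<1$;

(f) $\norm{\nabla^2p}\leq C_0$ in the interior of $S_p$.
\end{assum}

Here the densities jump at the boundary, and (c) limits how often a kNN ball sees the jump.

\begin{thm}\label{thm:bounded}
Under Assumption \ref{ass:bounded},
\[
|\E[\hat D(f\|g)]-D(f\|g)|\lesssim n_0^{-1/d}.
\]
\end{thm}
\begin{proof}
(Outline) The radius $\rho$ is comparable to $T^{1/d}$, which is independent of $X$. A fixed segment of length $r$, translated to $X$, meets the boundary with probability $\mathcal O(r)$. Hence $\E|W_p|\lesssim\E[T^{1/d}]$. See Appendix \ref{app:bounded}.
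\end{proof}

The corresponding bound in \cite{zl} is $(\ln n_0/n_0)^{1/d}$.

\subsection{The Case with Smooth Distributions}

\begin{assum}\label{ass:smooth}
For $p\in\{f,g\}$ and $X\sim f$:

(a) $g>0$ wherever $f>0$;

(b) $\Prob(p(X)\leq t)\leq\mu t^\gamma$ for all $t>0$, with $0<\gamma\leq1$;

(c) $\norm{\nabla^2p}\leq C_0$ on $\mathbb{R}^d$;

(d) $\int\norm{x}^sp(x)dx\leq K$, with $s>0$.
\end{assum}

Now there is no jump, and the error comes from points of low density, whose probability is controlled by (b).

\begin{thm}\label{thm:smooth}
Under Assumption \ref{ass:smooth},
\[
|\E[\hat D(f\|g)]-D(f\|g)|\lesssim n_0^{-\frac{2\gamma}{d+2}}\ln n_0.
\]
\end{thm}
\begin{proof}
(Outline) We compare $p(X)$ with a threshold $\tau\asymp T^{2/(d+2)}$. Above it, $|W_p|\leq(\tau/p(X))^{1+2/d}$. Below it, a crude exponential moment of $W_p$ costs only a factor $\ln n$. See Appendix \ref{app:smooth}.
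\end{proof}

\section{Variance Analysis}\label{sec:variance}

\begin{assum}\label{ass:var}
(a) $\int\norm{x}^sp(x)dx\leq K$ for $p\in\{f,g\}$, with $s>0$;

(b) $f\leq Cg$ and $g\leq U_g$.
\end{assum}

These are conditions (c) and (d) of \cite[Assumption 3]{zl}. Its other two conditions, on continuity and on the local averages $\tilde p$, turn out to be unnecessary.

\begin{thm}\label{thm:var}
Under Assumption \ref{ass:var},
\[
\Var[\hat D(f\|g)]\lesssim\frac1N+\frac1M.
\]
\end{thm}
\begin{proof}
(Outline) A packing argument bounds the fourth moment of $\ln(n\rho^d)$. Deleting one $X_j$ changes boundedly many $\epsilon_i$. Deleting one $Y_j$ changes $\rho_k(x)$ only on a set whose mass has third moment $\mathcal O(M^{-3})$. The Efron-Stein and H\"older inequalities combine these facts. See Appendix \ref{app:var}.
\end{proof}

In \cite{zl}, the term $1/M$ carries a factor $\ln^4M\ln^2(M+N)$, and $N\ln M/M\to\infty$ is assumed.

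Let $\mathcal S_a$ be the class of pairs $(f,g)$ obeying Assumptions \ref{ass:bounded} and \ref{ass:var}, and $\mathcal S_b$ the class obeying Assumptions \ref{ass:smooth} and \ref{ass:var}. Theorems \ref{thm:bounded}--\ref{thm:var} give
\begin{equation}\label{eq:mse}
\E[(\hat D(f\|g)-D(f\|g))^2]\lesssim
\begin{cases}
n_0^{-1}+n_0^{-2/d}&\text{on }\mathcal S_a,\\
n_0^{-1}+n_0^{-\frac{4\gamma}{d+2}}\ln^2n_0&\text{on }\mathcal S_b.
\end{cases}
\end{equation}

\section{Minimax Analysis}\label{sec:minimax}

Define
\[
R_a(N,M)=\inf_{\hat D}\sup_{(f,g)\in\mathcal S_a}\E[(\hat D-D(f\|g))^2],
\]
with the infimum over all estimators, and define $R_b(N,M)$ in the same way from $\mathcal S_b$.

The lower bounds in \cite{zl} leave the constants $C$, $a$ and $s$ unspecified, and we make their ranges explicit. We allow any $C>1$; the value $C=1$ would force $f=g$. We take $a$ small, since $\mathcal S_a$ is empty when $a$ is close to $1$. The range of $s$ is discussed after Theorem \ref{thm:mmx2}.

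\begin{thm}\label{thm:mmx1}
If $U_f,U_g,H_f,H_g$ are large enough and $L_f,L_g,a$ are small enough, then
\[
R_a(N,M)\gtrsim\sum_{n\in\{N,M\}}\left(\frac1n+n^{-2/d}e^{-7\sqrt{\ln n}}\right).
\]
\end{thm}
\begin{proof}
(Outline) We surround a ball by $m\asymp\delta^{1-d}$ pairs of balls of radius $\delta$. One density is known, and the other splits a fixed mass within each pair in an unknown proportion. If no pair receives more than $L$ samples, then no estimator can separate two priors that share $L$ moments. We take $L\asymp\sqrt{\ln n}$. See Appendix \ref{app:mmx1}.
\end{proof}

This implies \cite[Theorem 4]{zl}, in which the second term is the asymptotically smaller quantity
\[
n^{-\frac2d\left(1+\frac2{\ln\ln n}\right)}(\ln n)^{-2}(\ln\ln n)^{-\left(2-\frac2d\right)}.
\]

\begin{thm}\label{thm:mmx2}
Suppose that $s(1-\gamma)\leq d\gamma$ or $4\gamma\geq d+2$. If $\mu,C_0,K$ are large enough, then
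\begin{equation}\label{eq:mmx2}
R_b(N,M)\gtrsim\sum_{n\in\{N,M\}}\left(\frac1n+n^{-\frac{4\gamma}{d+2}}(\ln n)^{-\frac{4d+8-4\gamma}{d+2}}\right).
\end{equation}
\end{thm}
\begin{proof}
(Outline) We use the same construction with smooth bumps and $L\asymp\ln n$. See Appendix \ref{app:mmx2}.
\end{proof}

The bound \eqref{eq:mmx2} is exactly that of \cite[Theorem 5]{zl}. There the moment condition is required for some $s>0$, and every small $s$ meets our hypothesis. If $s$ is instead prescribed, the hypothesis is necessary. Indeed, suppose that it fails, so that $\gamma':=s/(s+d)>\gamma$ and $4\gamma<d+2$. With $b=t^{-1/(s+d)}$,
\[
\Prob(f(X)\leq t)\leq c_db^dt+Kb^{-s}\lesssim t^{\gamma'},
\]
and $\Prob(g(X)\leq t)\leq\Prob(f(X)\leq Ct)\lesssim t^{\gamma'}$. Then \eqref{eq:mse} holds with $\gamma'$ in place of $\gamma$, which rules out \eqref{eq:mmx2}.

Together with \eqref{eq:mse}, Theorems \ref{thm:mmx1} and \ref{thm:mmx2} give the main result of \cite{zl}: with $k$ fixed, the kNN estimator is minimax optimal up to a factor $n_0^{o(1)}$ on $\mathcal S_a$, and up to a power of $\ln n_0$ on $\mathcal S_b$. On $\mathcal S_a$ with $d\leq2$, it is optimal up to a constant.

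\section{Conclusion}\label{sec:conclusion}

We have given a short proof that the kNN estimator of KL divergence is nearly minimax optimal. The upper bounds rest on the independence of the kNN ball's mass from its center, and on two geometric counting arguments. The lower bounds rest on the fact that, after conditioning, the mean of any estimator is a polynomial of low degree in each parameter. The remaining subpolynomial gaps between the upper and lower bounds are not closed here.

\appendices

\section{Proof of Theorem \ref{thm:bounded}}\label{app:bounded}

Let $\Delta_up(x)=\frac12(p(x+u)+p(x-u))-p(x)$. Balls are symmetric, so
\begin{equation}\label{eq:avg}
\tilde p(x,r)-p(x)=\frac1{c_dr^d}\int_{\norm u\leq r}\Delta_up(x)\,du.
\end{equation}
By Taylor's formula, there is a constant $C_1>0$ such that
\begin{equation}\label{eq:taylor}
|\Delta_up(x)|\leq C_1\norm u^2
\end{equation}
whenever the Hessian bound holds on the segment $[x-u,x+u]$.

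For $x\in S_p$, \eqref{eq:taylor} can fail only if $x\in\partial S_p+[-u,u]$. This set has volume $\mathcal O(\norm u)$. Indeed, by Assumption \ref{ass:bounded} (c), $\partial S_p$ can be covered by sets of diameters $t_i\leq\norm u$ with $\sum_it_i^{d-1}\lesssim1$, and the $i$-th set sweeps out a volume $\mathcal O(t_i^{d-1}\norm u)$. Since $f$ and $p$ are bounded, for every fixed $u$,
\begin{equation}\label{eq:sweep}
\E|\Delta_up(X)|\lesssim\norm u^2+\norm u.
\end{equation}

Almost surely $X\in S_p$ and $\rho\leq R$. By (b) and (e), both $p(X)$ and $\tilde p(X,\rho)=T/(c_d\rho^d)$ lie in $[aL_p,U_p]$. Thus $r:=(T/(aL_pc_d))^{1/d}$ satisfies $r\lesssim\rho\leq r\lesssim1$, and \eqref{eq:avg} gives
\[
|W_p|\lesssim|\tilde p(X,\rho)-p(X)|\lesssim r^{-d}\int_{\norm u\leq r}|\Delta_up(X)|\,du.
\]
Since $r$ is independent of $X$, \eqref{eq:sweep} and Jensen's inequality yield $\E|W_p|\lesssim\E[r]\lesssim n^{-1/d}$. Now apply \eqref{eq:bias}. \qed

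\section{Proof of Theorem \ref{thm:smooth}}\label{app:smooth}

Here \eqref{eq:taylor} always holds, so for all $x$ and $r$,
\begin{equation}\label{eq:local}
|\tilde p(x,r)-p(x)|\leq C_1r^2.
\end{equation}
Taking $r=1$ shows that $p\leq U:=1/c_d+C_1$. Put $\beta=1+2/d$, and define $r$ and $\tau$ by
\[
c_dr^dp(X)=3T,\qquad\tau^\beta=2C_1(3T/c_d)^{2/d}.
\]
Then $\tau\asymp T^{2/(d+2)}$ and $2C_1r^2/p(X)=(\tau/p(X))^\beta$.

If $p(X)\geq\tau$, then \eqref{eq:local} gives $P_p(B(X,r))\geq3T/2>T$, so $\rho<r$. Using \eqref{eq:local} again, and $|\ln(1+z)|\leq2|z|$ for $|z|\leq1/2$, we get
\begin{equation}\label{eq:good}
|W_p|\leq(\tau/p(X))^\beta\qquad\text{if }p(X)\geq\tau.
\end{equation}

For the other case, let $\eta=\min\{\gamma/2,\,s/(2d),\,1/4\}$. By \eqref{eq:TW},
\[
e^{\eta|W_p|}\leq(U/p(X))^\eta+(Uc_d\rho^d/T)^\eta.
\]
The first term has bounded mean by Assumption \ref{ass:smooth} (b). Since $\rho\leq\norm X+\max_{j\leq k}\norm{Z_j}$, (d) gives $\E[\rho^{2d\eta}]\lesssim1$. Since $T$ is one of $n$ uniform variables, $\E[T^{-2\eta}]\leq\E[T^{-1/2}]\leq2n$. Hence $\E[e^{\eta|W_p|}]\lesssim\sqrt n$ by the Cauchy-Schwarz inequality.

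On $\{p(X)<\tau\}$ we use $\eta|W_p|\leq2\ln n+n^{-2}e^{\eta|W_p|}$, which is an instance of $\ln z\leq z$. Together with \eqref{eq:good}, this gives
\[
\E|W_p|\lesssim\E\big[\min\{1,(\tau/p(X))^\beta\}\big]\ln n+1/n.
\]
Finally, $\tau$ is independent of $X$ and $\gamma<\beta$, so the expectation on the right equals
\[
\int_0^1\Prob\big(p(X)<\tau t^{-1/\beta}\big)dt\leq\mu\E[\tau^\gamma]\int_0^1t^{-\gamma/\beta}dt\lesssim n^{-\frac{2\gamma}{d+2}},
\]
in which the last step uses Jensen's inequality. Now apply \eqref{eq:bias}. \qed

\section{Proof of Theorem \ref{thm:var}}\label{app:var}

We use the Efron-Stein inequality in the following form \cite[Section 3.1]{blm}. If $F$ is a square integrable function of independent variables, and $F_j$ is a square integrable function of all but the $j$-th, then $\Var[F]\leq\sum_j\E[(F-F_j)^2]$. We also need two lemmas, proved at the end of this appendix. The first is due to Stone \cite{stone}. The second uses the familiar packing of half-radius balls (cf.\ \cite{biau}).

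\begin{lem}\label{lem:stone}
There is a constant $\kappa$, depending only on the normed space, such that each point of a finite set is among the $j$ nearest neighbors of at most $j\kappa$ other points of the set.
\end{lem}

\begin{lem}\label{lem:log}
Under Assumption \ref{ass:var}, $\E[\ln^4(n\rho_j(X)^d)]\lesssim1$ for $j\in\{k,k+1\}$.
\end{lem}

Put $\xi(x)=\ln(n\rho_k(x)^d)$ and $\zeta(x)=d\ln(\rho_{k+1}(x)/\rho_k(x))$. By Lemma \ref{lem:log}, $\xi(X)$ and $\zeta(X)$ have bounded fourth moments. Deleting a sample, with the factor $n$ kept fixed, increases $\xi(x)$ by $\zeta(x)$ if that sample is one of the $k$ nearest neighbors of $x$, and otherwise leaves it unchanged. It suffices to bound the variance of each term of \eqref{eq:est}.

\textbf{The entropy term.} Let $\xi_i$ and $\zeta_i$ be these quantities for $X_i$ among the other $X_j$, and let $F=\sum_i\xi_i$. Let $F_j$ be the sum obtained after deleting $X_j$. Then $F-F_j=\xi_j-\sum_{i\in I_j}\zeta_i$, in which $I_j$ indexes the points that have $X_j$ among their $k$ nearest neighbors. We have $|I_j|\leq k\kappa$, and each $i$ lies in $k$ of the sets $I_j$. By the Efron-Stein and Cauchy-Schwarz inequalities,
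\[
\Var[F/N]\leq\frac{1+k\kappa}{N^2}\sum_{i=1}^N\E[\xi_i^2+k\zeta_i^2]\lesssim\frac1N.
\]

\textbf{The cross entropy term.} Now take $(p,n)=(g,M)$ and $Z_j=Y_j$. Given the $Y_j$, the variables $\xi(X_i)$ are independent with mean $G=\int f\xi$, so
\[
\Var\left[\frac1N\sum_{i=1}^N\xi(X_i)\right]\leq\frac{\E[\xi(X)^2]}N+\Var[G].
\]
Let $A$ be the catchment area of $Y_1$, that is, the set of $x$ having $Y_1$ among their $k$ nearest neighbors. Deleting $Y_1$ increases $G$ by $\int_Af\zeta\leq P_f(A)^{3/4}(\int_Af\zeta^4)^{1/4}$. Hence
\begin{equation}\label{eq:varG}
\Var[G]\leq M\,\E\left[\left(\int_Af\zeta\right)^2\right]\leq M\,\big(\E[P_f(A)^3]\big)^{1/2}\left(\E\int_Af\zeta^4\right)^{1/2}.
\end{equation}
By symmetry among the $Y_j$, we have $\E\int_Af\zeta^4=(k/M)\E[\zeta(X)^4]\lesssim1/M$.

Next, $\E[P_g(A)^3]$ is the probability that three further independent samples $Y_{M+1},Y_{M+2},Y_{M+3}\sim g$ all fall in $A$. In that case their indices all belong to
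\[
J=\{i\neq1:\ Y_1\text{ is among the $k+2$ nearest neighbors of $Y_i$ in the enlarged sample}\}.
\]
The law of $J$ is invariant under permutations of $\{2,\ldots,M+3\}$, and $|J|\leq(k+2)\kappa$ by Lemma \ref{lem:stone}. Therefore
\[
\E[P_f(A)^3]\leq C^3\,\E[P_g(A)^3]\leq C^3\,\E\binom{|J|}3\Big/\binom{M+2}3\lesssim M^{-3},
\]
and \eqref{eq:varG} gives $\Var[G]\lesssim1/M$. \qed

\subsection{Proof of Lemma \ref{lem:stone}}

Move the given point to the origin. Partition the unit sphere into $\kappa$ sets of diameter less than $1$, and group the other points by direction. If $u,v$ are in one group and $\norm v\leq\norm u$, then
\[
\norm{u-v}\leq\norm u-\norm v+\norm v\left\lVert\frac u{\norm u}-\frac v{\norm v}\right\rVert<\norm u.
\]
Order each group by norm. Every point after the first $j$ then has $j$ neighbors strictly closer to it than the origin. \qed

\subsection{Proof of Lemma \ref{lem:log}}

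Since $f\leq Cp$, we may replace $X$ by an independent $Z_0\sim p$ at the cost of a factor $C$. Let $r_i$ be the $j$-th nearest neighbor distance of $Z_i$ among the other points of $Z_0,\ldots,Z_n$. As $p\leq CU_g$, a union bound gives $\Prob(nr_0^d<1/t)\lesssim1/t$.

No point lies in more than $j$ of the open balls with centers $Z_i$ and radii $r_i/2$. Otherwise, the center $Z_i$ of the largest such ball would have $j$ neighbors at distance less than $r_i$. The balls with $\norm{Z_i}\leq b$ and $r_i\leq2b$ lie in $B(0,2b)$. Comparing volumes and using exchangeability,
\[
(n+1)\,\E\big[r_0^d\,\mathbf 1(\norm{Z_0}\leq b,\ r_0\leq2b)\big]\leq j(4b)^d.
\]
The indicator equals $1$ whenever $Z_0,\ldots,Z_j\in B(0,b)$. By Markov's inequality with $b=t^{1/(s+d)}$,
\[
\Prob(nr_0^d>t)\leq(j+1)Kb^{-s}+j(4b)^d/t\lesssim t^{-s/(s+d)}.
\]
Thus both tails of $\ln(nr_0^d)$ decay exponentially, uniformly in $n$. \qed

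\section{Proof of Theorem \ref{thm:mmx1}}\label{app:mmx1}

We first describe a construction that also serves for Theorem \ref{thm:mmx2}.

\textbf{Two families.} Fix an integer $L\geq1$ and a number $\lambda$ with $\frac12\leq\lambda\leq1-\frac1{2L}$, and set
\[
h=\frac{(1-\lambda)^2}{1+\lambda^2}\in\left[\frac1{8L^2},\frac15\right].
\]
Let $Q$ be a bounded pdf that vanishes outside $B(0,1)$. Take $2m$ balls $B(z_i^\pm,\delta)$, $1\leq i\leq m$, disjoint from each other and from $B(0,1)$, and put $Q_i^\pm(x)=\delta^{-d}Q((x-z_i^\pm)/\delta)$. For $0<w\leq1/(8m)$, $y\in[-(1-h),1-h]^m$ and $v\in\{2,h\}$, define the pdfs
\begin{align*}
p_y&=(1-2mw)Q+w\sum_{i=1}^m\big[(1+y_i)Q_i^++(1-y_i)Q_i^-\big],\\
q_v&=(1-2vmw)Q+vw\sum_{i=1}^m\big[Q_i^++Q_i^-\big].
\end{align*}
Family 1 consists of the pairs $(f,g)=(p_y,q_2)$, and Family 2 of the pairs $(f,g)=(q_h,p_y)$. From now on, $n$ is the number of samples from $p_y$, so $n=N$ in Family 1 and $n=M$ in Family 2.

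In both families, $f\leq g$ on the small balls and $f\leq g/(1-4mw)$ on $B(0,1)$. Thus $f\leq Cg$ once $mw$ is small. The ratio $f/g$ is constant on each bump, so the divergence in Family $j$ is
\begin{equation}\label{eq:Dy}
D_y=\text{const}+w\sum_{i=1}^m\phi_j(y_i),
\end{equation}
in which the constant does not depend on $y$, and
\[
\phi_1(t)=(1+t)\ln(1+t)+(1-t)\ln(1-t),\qquad\phi_2(t)=-h\ln(1-t^2).
\]
The next two lemmas are proved at the end of this appendix.

\begin{lem}\label{lem:prior}
There are probability measures $\pi_+$ and $\pi_-$ on $[-(1-h),1-h]$, with equal moments up to order $L$, such that
\[
\int\phi_j\,d\pi_+-\int\phi_j\,d\pi_-\geq\frac{\lambda^{3L}}{14L^2},\qquad j=1,2.
\]
\end{lem}

\begin{lem}\label{lem:risk}
Suppose that an estimator has mean square error at most $\sigma^2$ throughout one of the two families. Then, with absolute implied constants:

(i) $\sigma\gtrsim hmw/\sqrt n$;

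(ii) if $m(2enw/L)^L\leq1/2$, then $\sigma\gtrsim mw\lambda^{3L}/L^2$.
\end{lem}

\textbf{Membership in $\mathcal S_a$.} Let $Q$ be uniform on $B(0,1)$, and take $\lambda=1/2$, so that $h=1/5$. For small $\delta$, put $w=\delta^d$ and choose $2m\asymp\delta^{1-d}$ centers on the sphere $\norm z=1+2\delta$, at mutual distances at least $3\delta$. Then $mw\asymp\delta$. Both densities have the same support $S\subset B(0,2)$. They are constant on each of its balls, with values in $[1/(5c_d),2/c_d]$. The surface area of $S$ is $\mathcal O(1+m\delta^{d-1})=\mathcal O(1)$.

We next check Assumption \ref{ass:bounded} (e). If $x$ lies in a ball of radius $b$, then the intersection of that ball with $B(x,r)$ contains a ball of radius $\min\{r/2,b\}$. Let $x\in S$. For $r\leq6\delta$, apply this to the ball of $S$ containing $x$. For $r>6\delta$, apply it to $B(0,1)$ and $B(x',r/2)\subset B(x,r)$, in which $x'\in B(0,1)$ is within $3\delta$ of $x$. In either case, $B(x,r)\cap S$ contains a ball of radius $\min\{r/6,1\}$.

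A fixed dilation, which changes neither the divergence nor the minimax risk, makes $S$ small enough for the given $R$ and $K$. Both families then lie in $\mathcal S_a$ for all small $\delta$. They also meet the two conditions of \cite{zl} that we dropped from Assumption \ref{ass:var}; see the end of Appendix \ref{app:mmx2}.

\textbf{Choice of parameters.} With $\delta$ fixed, Lemma \ref{lem:risk} (i) gives $R_a\gtrsim1/n$, so for the remaining term we may assume that $n$ is large. Take $L=\lceil\sqrt{\ln n}\rceil$ and $w=\delta^d=e^{-L}/n$. Then $m\asymp(ne^L)^{1-1/d}$, and
\[
m(2enw/L)^L\leq me^{-L^2}\leq m/n\to0.
\]
Since $64e^2<e^7$, Lemma \ref{lem:risk} (ii) gives
\[
R_a\gtrsim\delta^2\,64^{-L}L^{-4}\geq n^{-2/d}(64e^2)^{-L}L^{-4}\gtrsim n^{-2/d}e^{-7\sqrt{\ln n}}.
\]
These bounds hold for $n=N$ and for $n=M$, which proves the theorem. \qed

\subsection{Proof of Lemma \ref{lem:prior}}

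We test a cosine series with nonnegative coefficients against a shifted Fej\'er kernel, a classical device in Fourier analysis. The kernel is
\[
\Phi(\theta)=\frac1L\Big|\sum_{l=0}^{L-1}e^{\mathrm il\theta}\Big|^2=\sum_{|l|<L}\Big(1-\frac{|l|}L\Big)e^{\mathrm il\theta}.
\]
Let $\pi_\pm$ be the law of $t=(1-h)\cos\theta$ when $\theta\in[0,2\pi]$ has the pdf
\[
\frac1{2\pi}\Phi(\theta)(1\pm\cos2L\theta).
\]
By orthogonality, these two functions integrate to $1$, and for $l\geq0$ the corresponding expectations satisfy
\[
\omega_l:=\E_+[\cos l\theta]-\E_-[\cos l\theta]=\max\{0,\,1-|l-2L|/L\}.
\]
Thus $\omega_l=0$ unless $L<l<3L$, so the moments of $t$ agree up to order $L$. Moreover,
\[
\sum_{l\text{ even}}\omega_l=\frac{\Phi(0)+\Phi(\pi)}2\geq\frac L2.
\]

Since $1-h=2\lambda/(1+\lambda^2)$,
\[
1-t=\frac{1+\lambda^2-2\lambda\cos\theta}{1+\lambda^2},\qquad\ln(1-t)=-\ln(1+\lambda^2)-2\sum_{l\geq1}\frac{\lambda^l}l\cos l\theta.
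\]
Replacing $t$ by $-t$ shifts $\theta$ by $\pi$. Hence the cosine series of $\phi_1(t)$ and $\phi_2(t)$, which converge absolutely, contain only even frequencies. For even $l$ with $2\leq l<3L$, the coefficients of $\cos l\theta$ are
\begin{align*}
\text{for }\phi_1:&\quad\frac{4\lambda^l}{1+\lambda^2}\left[\frac1{l(l-1)}-\frac{\lambda^2}{l(l+1)}\right]\geq\frac{4\lambda^l}{l^3}\geq\frac{\lambda^{3L}}{7L^3},\\
\text{for }\phi_2:&\quad\frac{4h\lambda^l}l\geq\frac{\lambda^{3L}}{6L^3}.
\end{align*}
Multiplying by $\omega_l$ and summing over even $l$ proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:risk}}

Write $\hat D$ for the estimator. The samples from $q_v$ have a law that does not depend on $y$.

\textbf{Proof of (i).} This is the usual two-point argument. Let all coordinates of $y$ equal $\frac12$, and all coordinates of $y'$ equal $\frac12+\frac1{4\sqrt n}$. Then $\int(p_{y'}-p_y)^2/p_y=mw/(6n)\leq1/n$. So the likelihood ratio $\Lambda$ of the whole sample satisfies $\E_y[\Lambda^2]\leq(1+1/n)^n\leq e$, and
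\[
|D_{y'}-D_y|\leq\big|\E_{y'}[\hat D-D_{y'}]\big|+\big|\E_y[\Lambda(\hat D-D_y)]\big|\leq(1+\sqrt e)\sigma.
\]
The left side is at least $hmw/(4\sqrt n)$, because $\phi_j'\geq h$ on $[\frac12,\frac34]$.

\textbf{Proof of (ii).} Let $E$ be the event that each pair $B(z_i^+,\delta)\cup B(z_i^-,\delta)$ receives at most $L$ of the $n$ samples from $p_y$. Each pair has mass $2w$ for every $y$. Hence \emph{$\Prob(E)$ does not depend on $y$}, and
\[
\Prob(E^c)\leq m\binom nL(2w)^L\leq m(2enw/L)^L\leq\frac12.
\]
A sample in the $i$-th pair contributes to the likelihood a factor that is affine in $y_i$ and free of the other coordinates. The remaining samples contribute factors free of $y$. Therefore
\[
\Psi(y):=\E_y[\hat D\mid E]
\]
is a polynomial of degree at most $L$ in each $y_i$. (Its coefficients are finite, since those of the likelihood are bounded by a multiple of the likelihood at $y=0$.) By the Cauchy-Schwarz inequality,
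\[
|\Psi(y)-D_y|\leq\sigma/\sqrt{\Prob(E)}\leq\sqrt2\,\sigma\qquad\text{for all }y.
\]
Now average over $y\sim\pi_+^{\otimes m}$ and over $y\sim\pi_-^{\otimes m}$. By Lemma \ref{lem:prior} and \eqref{eq:Dy}, the two averages of $\Psi$ are equal, while those of $D_y$ differ by at least $mw\lambda^{3L}/(14L^2)$. This quantity is therefore at most $2\sqrt2\,\sigma$. \qed

\section{Proof of Theorem \ref{thm:mmx2}}\label{app:mmx2}

\textbf{Membership in $\mathcal S_b$.} Use the families of Appendix \ref{app:mmx1} with a fixed smooth $Q$. For small $\delta$, take
\[
w=\delta^{d+2},\qquad m=\lfloor\delta^{2\gamma}/w\rfloor,
\]
so that $mw\asymp\delta^{2\gamma}$. The choice of $w$ makes the densities and their Hessians uniformly bounded. The small balls have total volume $\mathcal O(\delta^{2\gamma-2})$, and mass $\mathcal O(\delta^{2\gamma})$ under either density. Hence, for $t\leq1$,
\[
\Prob(f(X)\leq t)\lesssim t+\delta^{2\gamma}\min\{t/\delta^2,1\}\leq2t^\gamma.
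\]
For $t>1$ the bound $\Prob(f(X)\leq t)\leq t^\gamma$ is trivial. Since $f\leq Cg$, Assumption \ref{ass:smooth} (b) follows for $g$ as well.

Place the centers on a grid, within distance $\mathcal O(1+\delta m^{1/d})=\mathcal O(\delta^{-2(1-\gamma)/d})$ of the origin. The $s$-th moments are then $\mathcal O(1+\delta^{2\gamma-2s(1-\gamma)/d})$. Thus, for large $\mu,C_0,K$, both families lie in $\mathcal S_b$ for one fixed small $\delta$ whatever $s$ is, and for all small $\delta$ if $s(1-\gamma)\leq d\gamma$.

\textbf{Choice of parameters.} With $\delta$ fixed and $\lambda=1/2$, Lemma \ref{lem:risk} (i) gives $R_b\gtrsim1/n$. This settles the case $4\gamma\geq d+2$, and lets us assume that $n$ is large. In the remaining case, take
\[
L=\lceil\ln n\rceil,\qquad\lambda=1-\frac1{2L},\qquad w=\delta^{d+2}=\frac L{2e^2n}.
\]
Then $\lambda^L\geq1/2$, and $m(2enw/L)^L=me^{-L}\leq1/(nw)\to0$. Lemma \ref{lem:risk} (ii) gives
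\[
R_b\gtrsim\delta^{4\gamma}L^{-4}\asymp n^{-\frac{4\gamma}{d+2}}(\ln n)^{-\frac{4d+8-4\gamma}{d+2}}
\]
for $n=N$ and for $n=M$. \qed

\textbf{The two dropped conditions.} The classes in \cite{zl} also require, for $p\in\{f,g\}$, that $p$ be continuous almost everywhere, and that $\inf_{r<r_0}\tilde p(X,r)$ and $\sup_{r<r_0}\tilde p(X,r)$ be square integrable for some $r_0>0$. (The proofs there use the logarithms of these two quantities.) Our families satisfy both versions. Their densities are bounded and continuous almost everywhere. In Appendix \ref{app:mmx1}, $\tilde p(X,r)\geq aL_p$ for $r\leq R$. In the present appendix, \eqref{eq:local} gives
\[
\tilde p(x,r)\geq\tfrac12\,p(x)\min\big\{1,(p(x)/(2C_1))^{d/2}\big\}\qquad\text{for }r\leq1,
\]
and $\E[\ln^2p(X)]<\infty$ by Assumption \ref{ass:smooth} (b). So both lower bounds hold over the classes as defined in \cite{zl}.

\end{document}
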